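\documentclass[pra,amsmath,amssymb,aps,onecolumn]{revtex4-2}
\usepackage{bm}
\usepackage{braket}

\begin{document}

\title{Exact readout of soliton phase jumps in Bose--Einstein condensates with Raman and rf pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase jump of a soliton in a Bose--Einstein condensate can be observed by interfering the cloud with a copy kicked by a Raman pulse. Existing analyses displace the copy rigidly, which fails at a soliton unless the kick is much faster than sound. We remove this assumption. For an arbitrary two-dimensional field, including a thermal one, we obtain the signed phase difference with an error of second order in the flight time. For a weak pulse and any number of straight, parallel dark or gray solitons, we solve the interferometer exactly at every kick velocity. Each soliton shifts the fringes by a step that determines its phase jump, with an error smaller than any power of the inverse flight time, and the core need not be resolved. With a localized pulse, one image gives the Zakharov--Shabat transmission coefficient of a general one-dimensional field, and separates the phase jumps of overlapping solitons.
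\end{abstract}
\maketitle

\section{introduction}

A dark soliton in an atomic Bose--Einstein condensate (BEC) is characterized by the jump of the condensate phase across it. This number fixes both the depth and the velocity of the soliton~\cite{Tsuzuki}, and it is what phase imprinting controls~\cite{Burger,Denschlag}. It is difficult to observe, because the phase turns over a healing length $\xi$, which is usually below the optical resolution.

The phase of a BEC has been imaged by matter-wave interferometry~\cite{Denschlag,Simsarian} and by a phase microscope~\cite{Microscope}. Ohi, Watabe, and Nikuni proposed to observe solitons with a Raman pulse followed by an rf pulse~\cite{Ohi}. They obtained the density ratio $R_\uparrow=(1-\chi\cos\Delta\theta)/2$, where $\Delta\theta$ is the phase difference between two points and $\chi\le1$ depends on the two densities. They found numerically that it follows the phase jump factor $S=\sin^2(\Delta\theta/2)$ in a thermal two-dimensional gas. Recently, Zhang \emph{et al.} measured the signed $\Delta\theta$ from carrier fringes and mapped the superfluid velocity~\cite{Zhang}. They suppressed interaction effects by balancing the local chemical potentials of the two copies, which applies to slowly varying densities.

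Both studies treat the copies as rigid during the flight. At a soliton, however, the density is not slowly varying, and the kick cannot always be fast. An rf pulse leaves fringes at the kick wave number, and these are resolved only for a slow kick. The Raman--rf sequence of Ref.~\cite{Zhang} used about $4$~mm/s, while the sound velocity quoted there is $3.4$~mm/s. In addition, a rigid shift across several overlapping solitons gives the sum of their jumps rather than the individual ones.

The motion of a weak second component in a soliton is well studied. Busch and Anglin proposed to make solitons visible by binding probe atoms in them~\cite{Busch}, and a black soliton is known to be reflectionless for equal couplings~\cite{Ciurla}. Explicit waves in multisoliton potentials were constructed in Refs.~\cite{DMKM,Miller}, and their completeness was studied in Ref.~\cite{MA}. We use these ideas, together with the Zakharov--Shabat (ZS) scattering theory~\cite{ZS,FT}. The ZS spectrum itself is currently computed from a complex field that has first been simulated~\cite{Ballu} or measured optically~\cite{Charnay}.

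In this study, we derive the output of the Raman--rf interferometer including the dynamics during the flight. We first correct the rigid-shift formula in the two-dimensional thermal setting of Ref.~\cite{Ohi}. We then introduce a fringe step factor, which gives the phase jump of a dark or gray soliton exactly, even for a kick as slow as sound. Finally, we show that the same pulses measure the ZS transmission coefficient directly. To our knowledge, these readout formulas are new. All results are analytic and within mean-field theory.

\section{Two-component GPE and pulse sequence}

We measure densities in units of a background density $n_0$, velocities in units of the sound velocity $c$, and lengths in units of $\hbar/mc=\sqrt2\,\xi$. The states $\ket\uparrow$ and $\ket\downarrow$ obey the Gross--Pitaevskii equations (GPEs)
\begin{align}
i\partial_t\psi_\uparrow&=\bigl[-\tfrac12\nabla^2+U-1+|\psi_\uparrow|^2+g_\times|\psi_\downarrow|^2\bigr]\psi_\uparrow,\nonumber\\
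i\partial_t\psi_\downarrow&=\bigl[-\tfrac12\nabla^2+U-1+g_\times|\psi_\uparrow|^2+g_\downarrow|\psi_\downarrow|^2\bigr]\psi_\downarrow,
\label{GPE}
\end{align}
where $g_\times=g_{\uparrow\downarrow}/g_{\uparrow\uparrow}$ and $g_\downarrow=g_{\downarrow\downarrow}/g_{\uparrow\uparrow}$. The field to be measured is $\psi=\sqrt n\,e^{i\theta}$, the solution for $\psi_\uparrow$ when no pulse is applied.

Pulses are treated as instantaneous. The Raman pulse at $t=0$ prepares
\begin{align}
\psi_\uparrow=\sqrt{1-\epsilon^2|f|^2}\,\psi,\qquad \psi_\downarrow=\epsilon f\psi .
\end{align}
A uniform pulse with kick velocity $k$ has $f=e^{ikx}$, and $\epsilon^2=1/2$ is a $\pi/2$ pulse. At time $t$, an rf $\pi/2$ pulse of phase $\gamma$ produces the densities $n_{\uparrow,\downarrow}=|\psi_\uparrow\mp e^{i\gamma}\psi_\downarrow|^2/2$. Hence
\begin{align}
n_\uparrow+n_\downarrow=n_{\rm tot}\equiv|\psi_\uparrow|^2+|\psi_\downarrow|^2,\qquad
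n_\downarrow-n_\uparrow=2\,{\rm Re}(e^{i\gamma}s),\qquad s\equiv\psi_\uparrow^*\psi_\downarrow .
\end{align}
We regard $n_{\rm tot}$ and $s$ as the data. The complex $s$ follows from two rf phases, or from one image when the carrier separates the spectra of $s$ and $s^*$~\cite{Takeda,Zhang}. Replacing the rf pulse by a second Raman pulse only shifts the carrier.

For the exact results we take $U=0$, $g_\times=1$, and a field that depends only on $x$. The condition $g_\times=1$ needs no tuning for the states $\ket{F,F}$ and $\ket{F,F-1}$ at low magnetic field, because both relevant collisions occur in the channel of total spin $2F$. This is the situation in magnon interferometry~\cite{Marti}. We also take a weak pulse. Since $\psi_\uparrow$ is even and $\psi_\downarrow$ is odd in $\epsilon$, we have $s=\epsilon\psi^*\phi+O(\epsilon^3)$ at fixed $t$, where
\begin{align}
i\partial_t\phi=\bigl[-\tfrac12\partial_x^2+|\psi|^2-1\bigr]\phi,\qquad \phi(x,0)=f(x)\psi(x,0).
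\label{probe}
\end{align}
The limit $\epsilon\to0$ is taken before any other limit, and $g_\downarrow$ then drops out.

\section{Fringe Step Factor}

We begin with a harmonically trapped two-dimensional gas, with arbitrary couplings and pulse area. The initial field may be any smooth, rapidly decaying function, such as a phase-imprinted thermal sample of the projected GPE. We fix the displacement $d$, so that the flight time is $\tau=d/k$. A subscript $-$ denotes evaluation at $(x-d,y)$, and $\langle\,\cdot\,\rangle$ denotes the average over the segment from there to $(x,y)$. Appendix~\ref{AppA} shows that, at time $\tau$,
\begin{align}
s&=\epsilon\sqrt{1-\epsilon^2}\,e^{ikx-ik^2\tau/2}\,\psi^*\psi_-\,e^{-i\tau\Lambda}+O(\tau^2),\label{short}\\
n_{\rm tot}&=(1-\epsilon^2)n+\epsilon^2n_-+O(\tau^2),\label{ntot}\\
\Lambda&=\langle U\rangle-U_-+(1-2\epsilon^2)g_\times\langle n\rangle+\epsilon^2n-(1-\epsilon^2g_\downarrow)n_- .\label{Lambda}
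\end{align}
Equation~\eqref{ntot} determines $n$, and therefore $\Lambda$, from the same images. Wherever $n\,n_-$ is bounded away from zero, the signed phase difference $\Delta\theta=\theta_--\theta$ is thus
\begin{align}
\Delta\theta=\arg\bigl(s\,e^{-ikx+ik^2\tau/2}\bigr)+\tau\Lambda+O(\tau^2)\pmod{2\pi}.
\label{est}
\end{align}
This gives $S$ without the factor $\chi$.

The formula of Ref.~\cite{Ohi} corresponds to $\epsilon^2=1/2$ with the carrier and $\Lambda$ omitted. For $g_\downarrow=1$, the interaction part of $\Lambda$ is then $(n-n_-)/2$, which vanishes on the center line of a symmetric soliton but not around it. The balance condition of Ref.~\cite{Zhang} cancels the interaction part for a constant density, and in general leaves
\begin{align}
(1-2\epsilon^2)g_\times(\langle n\rangle-n)+(1-\epsilon^2g_\downarrow)(n-n_-).
\end{align}
Both readouts therefore have an error of order $\tau$ near a soliton, which Eq.~\eqref{est} removes.

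For a slow kick no expansion in $\tau$ is available, and we turn to Eq.~\eqref{probe}. Let $\psi$ be an $N$-soliton solution with distinct phase jumps $\theta_j\in(0,2\pi)$, defined as the phase on the left minus that on the right. We write
\begin{align}
z_j=e^{i\theta_j/2}=v_j+i\kappa_j ,
\end{align}
where $v_j$ is the velocity and $\kappa_j^2=S_j$ is the phase jump factor of soliton $j$. We introduce the fringe step factor
\begin{align}
H_j(k)\equiv\frac{1-kz_j}{1-kz_j^*}\equiv e^{i\Phi_j},\qquad H(k)\equiv\prod_{j=1}^NH_j(k).
\label{H}
\end{align}
After a uniform pulse with any real $k$, the probe field is
\begin{align}
\phi=\Psi_k\left[1+\frac{H(k)-1}{2}\,{\rm erfc}\!\left(\frac{x-kt}{\sqrt{2it}}\right)\right]+\sum_j\beta_jb_j+O(t^{-1/2}),
\label{pointwise}
\end{align}
uniformly in $x$ (Appendix~\ref{AppB}). Here $\Psi_k$ is an explicit scattering wave, $b_j$ is a wave bound to soliton $j$, and the $\beta_j$ are constants. The error function describes a diffraction front~\cite{Moshinsky} at $x=kt$.

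Between the solitons and the front, the fringe phase forms plateaus. Their values are approached much faster than Eq.~\eqref{pointwise} suggests once the fringes are averaged, as they are in a fit. Let $w$ be a smooth window of unit integral, supported in a closed interval that contains neither $k$ nor any $v_j$, and let $u$ be a point of this interval. Our main result is
\begin{align}
\int\frac{dx}{t}\,w\!\left(\frac xt\right)e^{-ikx+ik^2t/2}\,\psi^*\phi
=O(t^{-\infty})+
\begin{cases}
\prod_{v_j<u}H_j(k),&u<k,\\[2pt]
\prod_{v_j>u}H_j(k)^{-1},&u>k,
\end{cases}
\label{plateau}
\end{align}
where $O(t^{-\infty})$ means smaller than every power of $1/t$.

For $v_j\ne k$, the fringe phase therefore steps by exactly $\Phi_j$ on crossing soliton $j$ from left to right, whatever the other solitons are. The laser phase and the recoil phase cancel in the step. So does a rapidly decaying point-spread function, which multiplies all plateaus by its transfer function at $k$. Only the fringes have to be resolved, and no path has to be traced through the soliton core.

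The step can be inverted in closed form for $k\ge1$. Since $H_j=z_j^2(k-z_j^*)/(k-z_j)$, we may take
\begin{align}
\Phi_j=\theta_j+2\delta_j,\qquad \delta_j=\arg(k-z_j^*)=\arctan\frac{\kappa_j}{k-v_j}\in(0,\pi/2).
\label{Phi}
\end{align}
Then $\Phi_j/2=\arg(kz_j-1)\in(0,\pi)$. The imaginary part of $(kz_j-1)e^{-i\Phi_j/2}$ vanishes, which gives $k\sin\delta_j=\sin(\Phi_j/2)$. Hence
\begin{align}
\boxed{\;\theta_j=\Phi_j-2\arcsin\frac{\sin(\Phi_j/2)}{k}\;}
\label{inverse}
\end{align}
with $\Phi_j$ read in $(0,2\pi)$. This holds for black and gray solitons moving in either direction. An error in $\Phi_j$ is amplified by at most $1+1/k$.

The rigid-shift result $\Phi_j=\theta_j$ is the limit $k\to\infty$. The first correction, $2\kappa_j/k$, agrees with $-\tau\Lambda$ from Eq.~\eqref{Lambda} at $\epsilon\to0$, because $\int(1-n)\,dx=2\kappa_j$ for one soliton. At the sonic kick $k=1$, the fringe period is $2\pi\sqrt2\,\xi\simeq8.9\,\xi$ and
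\begin{align}
\Phi_j=\pi+\theta_j/2 .
\end{align}
A rigid-shift analysis of this step would assign $S=1/2$ to a black soliton, whereas Eq.~\eqref{inverse} gives $S=1$.

We next allow sound waves and overlapping solitons. Let $\psi$ be any smooth one-dimensional solution that tends to $1$ on the right and to a constant $\psi_{\rm L}$ of unit modulus on the left. We assume that it does so faster than any power, with all derivatives, locally uniformly in time. Such a field has a conserved ZS transmission coefficient $T(q)$, defined in Appendix~\ref{AppC}. It is meromorphic in the upper half plane, and its poles $z_j=e^{i\theta_j/2}$ give the phase jumps of the solitons contained in the field~\cite{ZS,FT}. For an $N$-soliton solution, $T=H$.

We apply the Raman pulse on the left, with $f(x)=e^{ikx}f_0(x+L)$ and $L\ge1$. The Fourier transform $\hat f_0$ is smooth and supported in $[-\delta,\delta]$, and $k-\delta\ge q_0$ for a fixed $q_0>1$. We image the region $x>x_{\rm d}$. The part of the disturbance that has reached this region is measured by
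\begin{align}
\eta=\|\psi-1\|_{L^2(x>x_{\rm d})}+\int_{x_{\rm d}}^\infty(1+x-x_{\rm d})\,|\psi(x,t)-1|\,dx .
\end{align}
If $\eta\le1$, then for every $p$
\begin{align}
\left\|\psi^*\phi-\int\frac{dq}{2\pi}\,T(q)\hat f(q)\,e^{iqx-iq^2t/2}\right\|_{L^2(x>x_{\rm d})}\le C_p\,kL^{-p}+C\eta ,
\label{packet}
\end{align}
with constants independent of $k$, $L$, $x_{\rm d}$, and $t$. The disturbance need not be small. The signal is a freely propagating packet filtered by $T$, and the wave number of the probe plays the role of the ZS spectral variable. Because the packet contains only $q>0$, one real image determines it.

The Fourier transform of the image thus gives $T(q)$ across the band of the pulse, up to a global phase if the laser phase is not calibrated. For any field in the above class, the choice $L=x_{\rm d}=k$ and $t=3$ makes the mean-square error $O(k^{-\infty})$. For $N$ solitons and a fixed $k$, the choice $x_{\rm d}=t$ and $L=(k-\delta-1)t/2$ makes it $O(t^{-\infty})$. Neither statement assumes that the solitons are separated when the probe crosses them.

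With the global phase calibrated, the individual jumps follow by linear algebra. Suppose that the field consists of at most $N$ solitons, and write $H=P/\bar P$ with $P(q)=\prod_j(1-qz_j)$ and $\bar P(q)\equiv P(q^*)^*$. Choose $2N$ distinct points $q_l$ in the band and solve the real linear equations
\begin{align}
{\rm Im}\bigl[H(q_l)^{-1/2}Q(q_l)\bigr]=0
\label{linear}
\end{align}
for a polynomial $Q$ of degree at most $N$ with $Q(0)=1$. One solution is $P$. For any solution, $Q\bar P-\bar QP$ has degree at most $2N$ and vanishes at $0$ and at all $q_l$, so it vanishes identically. Therefore $Q/\bar Q=H$, and the poles of $Q/\bar Q$ give the number of solitons and every $\theta_j$. In the presence of sound, the exact $T$ on a band still determines its poles by analytic continuation, but we make no claim about the stability of that step.

Departures from the ideal conditions can be bounded for a localized probe. The actual field $\psi_\downarrow/\epsilon$ obeys a linear equation with the real potential $V_{\rm a}=U-1+g_\times|\psi_\uparrow|^2+g_\downarrow|\psi_\downarrow|^2$. If $\phi$ solves Eq.~\eqref{probe}, multiplied by a free packet in $y$ in two dimensions, Duhamel's formula gives
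\begin{align}
\|\psi_\downarrow/\epsilon-\phi\|_{t}\le\|\psi_\downarrow/\epsilon-\phi\|_{0}+\int_0^t\bigl\|(V_{\rm a}-|\psi|^2+1)\phi\bigr\|_{t'}\,dt'
\end{align}
in the $L^2$ norm. The trap, the pulse area, and unequal couplings thus affect the probe only where it passes. This bound ceases to be useful under strong thermal fluctuations or after the snake instability has developed. In those cases our result is Eq.~\eqref{est}, which is not exact.

\section{conclusions}

We derived the signal of the Raman--rf interferometer without assuming a rigid displacement. For a general two-dimensional field, a density correction taken from the same images gives the signed phase difference with a second-order error. For a weak pulse and straight solitons, the fringe step factor gives each phase jump exactly at any kick from the sound velocity upward. A localized pulse measures the ZS transmission coefficient and separates overlapping solitons. An exact treatment of a strong pulse at a slow kick remains open.

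\appendix

\section{Method of the short-flight expansion}\label{AppA}

Set $\sigma=t/\tau\in[0,1]$, $\psi_\uparrow=\sqrt{1-\epsilon^2}\,u_1(x,y,\sigma)$, and $\psi_\downarrow=\epsilon\,e^{ikx-ik^2t/2}u_2(x-kt,y,\sigma)$. With $h=-\nabla^2/2+U-1$ and $y$ suppressed, Eq.~\eqref{GPE} becomes
\begin{align}
i\partial_\sigma u_1&=\tau\bigl[h+(1-\epsilon^2)|u_1|^2+g_\times\epsilon^2|u_2(x-\sigma d)|^2\bigr]u_1,\nonumber\\
i\partial_\sigma u_2&=\tau\bigl[h+U(x+\sigma d)-U(x)+g_\times(1-\epsilon^2)|u_1(x+\sigma d)|^2+g_\downarrow\epsilon^2|u_2|^2\bigr]u_2 .
\label{scaled}
\end{align}
The undisturbed field obeys $i\partial_\sigma\psi=\tau(h+|\psi|^2)\psi$, and all three fields coincide at $\sigma=0$. The kick now enters only through $\tau$.

Let $\Sigma^p$ be the space of functions for which every product of at most $p$ coordinates and derivatives gives a square-integrable function. For $p\ge2$ it is an algebra of bounded functions, on which bounded translations are bounded. Commutators of coordinates and derivatives with a quadratic Hamiltonian are of first order. Gronwall's inequality therefore bounds the three fields in $\Sigma^{p+4}$ for $\sigma\le1$ and small $\tau$.

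The right-hand sides of Eq.~\eqref{scaled}, divided by $\tau$, are Lipschitz from bounded sets of $\Sigma^{p+2}$ to $\Sigma^p$. Hence the fields change by $O(\tau)$ in $\Sigma^{p+2}$, and inserting their initial value on the right costs $O(\tau^2)$ in $\Sigma^p$. Integrating over $\sigma$ and subtracting the equation for $\psi$ cancels $h$ and gives
\begin{align}
u_1&=\psi\,\bigl\{1-i\tau\epsilon^2[g_\times\langle n\rangle-n]\bigr\}+O(\tau^2),\nonumber\\
u_{2,-}&=\psi_-\bigl\{1-i\tau[\langle U\rangle-U_-+g_\times(1-\epsilon^2)\langle n\rangle-(1-g_\downarrow\epsilon^2)n_-]\bigr\}+O(\tau^2).
\end{align}
Equations~\eqref{short}--\eqref{Lambda} follow, with errors that decay faster than any power of the distance. For $\epsilon^2\le1/2$, Eq.~\eqref{ntot} is inverted by
\begin{align}
n(x)=\sum_{l\ge0}\frac{(-\epsilon^2)^l}{(1-\epsilon^2)^{l+1}}\,n_{\rm tot}(x-ld)+O(\tau^2).
\end{align}
For $\epsilon^2>1/2$ one sums in the opposite direction.

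\section{Analytic solution in the $N$-soliton field}\label{AppB}

We first recall the scattering waves, following the method of Refs.~\cite{DMKM,Miller,MA}. For real constants $x_j$, let $e_j=e^{iz_j(x-x_j)-iz_j^2t/2}$ and $E_j=|e_j|^2=e^{-2\kappa_j(x-x_j-v_jt)}$. Define
\begin{align}
F(q)=1+\sum_j\frac{r_j(x,t)}{q-z_j^*},\qquad r_j=-iE_jF(z_j).
\label{F}
\end{align}
The linear system for the $r_j$ has the matrix $E_j^{-1}\delta_{jl}+i/(z_j-z_l^*)$. Its second term is the Gram matrix of the functions $e^{iz_j\zeta}$ on $\zeta>0$, so the solution is unique. Set
\begin{align}
\Psi_q=F(q)\,e^{iqx-iq^2t/2},\qquad b_j=e_jF(z_j),\qquad \psi=F(0).
\end{align}

The conditions \eqref{F} are equivalent to ${\rm Res}_{q=z_j^*}\Psi_q=-ie^{2\kappa_jx_j}\Psi_{z_j}$, which have constant coefficients. Put $V=i\partial_x\sum_jr_j$. Then $(i\partial_t+\partial_x^2/2-V)\Psi_q$ obeys the same conditions, and its rational prefactor vanishes at $q=\infty$. It is zero by uniqueness. Thus $\Psi_q$ and $b_j$ solve the Schr\"odinger equation with potential $V$.

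To identify $V$, note that $F\bar F$ has residues $i|b_j|^2$ at $z_j$ and $-i|b_j|^2$ at $z_j^*$. Therefore
\begin{align}
F(q)\bar F(q)=1-\sum_j\frac{2\kappa_j|b_j|^2}{(q-z_j)(q-z_j^*)} .
\label{FF}
\end{align}
Since $|z_j|=1$, setting $q=0$ shows that the $q^{-2}$ coefficient at infinity equals $|\psi|^2-1$. The residues of $(\partial_x\Psi_q)\bar\Psi_q=iqF\bar F+(\partial_xF)\bar F$ at $z_j$ and $z_j^*$ cancel, so its $q^{-1}$ coefficient vanishes. This gives $V=|\psi|^2-1$. Hence $\psi=\Psi_0$ solves the GPE, and it is the $N$-soliton solution.

Equation~\eqref{FF} gives $|F|\le1$ for real $q$. As the poles are fixed, $r_j$ and $F(z_j)$ are bounded uniformly in $x$ and $t$. Equation~\eqref{F} then yields
\begin{align}
|r_j|\le CE_j,\qquad |F(z_j)|\le C/E_j,\qquad |b_j|^2\le C\min(E_j,1/E_j).
\end{align}
Let $J$ be the set of solitons to the right of $x$, that is, those with $E_j>1$, and let $B_J(q)=\prod_{j\in J}(q-z_j)/(q-z_j^*)$. The function $F-B_J$ has small residues for $j\notin J$ and small values at $z_j$ for $j\in J$. The invertibility of the Gram matrix implies that all its residues are $O(\max_j\min(E_j,1/E_j))$. Thus $F=B_J$ away from the solitons, up to exponentially small terms, and
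\begin{align}
B_J(0)=\prod_{j\in J}e^{i\theta_j},\qquad B_J(k)/B_J(0)=\prod_{j\in J}H_j(k)^{-1}.
\label{BJ}
\end{align}

We now solve Eq.~\eqref{probe} with $f=e^{ikx}$. The operator
\begin{align}
(\mathcal F_tg)(x)=g(x)-i\sum_jr_j(x,t)\int_0^\infty e^{-iz_j^*\zeta}g(x+\zeta)\,d\zeta
\end{align}
multiplies $e^{iqx}$ by $F(q)$, so it maps free waves to solutions. It is bounded on $L^\infty$, uniformly in $t$. The kernel of $\mathcal F_0\mathcal F_0^\dagger$ is $\int\Psi_q(x)\bar\Psi_q(x')\,dq/2\pi$. For $x>x'$, we subtract the delta function and close the contour upward. The residue at $z_j$ is $ib_j(x)b_j^*(x')$, and $x<x'$ follows by conjugation. Hence $\mathcal F_0\mathcal F_0^\dagger+\sum_j\ket{b_j}\!\bra{b_j}=1$. All kernels decay exponentially, so this holds on bounded functions, and
\begin{align}
\phi(t)=\mathcal F_t\,e^{it\partial_x^2/2}G+\sum_j\beta_jb_j(t),\qquad G=\mathcal F_0^\dagger\phi(0),\qquad \beta_j=\int b_j^*(x,0)\phi(x,0)\,dx .
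\label{exact}
\end{align}
Bounded solutions are unique, as one sees by pairing them with rapidly decaying solutions.

On the far right $F\to1$, and on the far left $F\to B_J$ with all solitons in $J$. By Eq.~\eqref{BJ},
\begin{align}
G(x)=e^{ikx}\bigl[H(k)\Theta(-x)+\Theta(x)\bigr]+G_1(x),
\label{G}
\end{align}
where $\Theta$ is the step function and $G_1$ decays exponentially. The free evolution of $G_1$ is bounded by $\|G_1\|_{L^1}/\sqrt{2\pi t}$. That of the first term is $e^{ikx-ik^2t/2}$ times the bracket in Eq.~\eqref{pointwise}. The $x$ derivative of this bracket is at most $2/\sqrt{2\pi t}$ in modulus, so taking it outside $\mathcal F_t$ costs $O(t^{-1/2})$. This proves Eq.~\eqref{pointwise}.

For Eq.~\eqref{plateau}, let $J=\{j:v_j>u\}$. Inside the window we may drop the $b_j$ and replace $\psi$ by $B_J(0)$ and $\mathcal F_t$ by $B_J(-i\partial_x)$, with errors exponentially small in $t$. Moving the Fourier multipliers onto the window turns the left-hand side into
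\begin{align}
\frac1{B_J(0)}\int\frac{dx}{t}\,w_t\!\left(k+\frac xt\right)e^{-ikx}G(x),\qquad
w_t(Y)=\int\frac{d\nu}{2\pi}\,\tilde w(\nu)\,B_J\!\left(k+\frac\nu t\right)e^{-i\nu^2/2t-i\nu Y},
\end{align}
where $\tilde w(\nu)=\int w(Y)e^{i\nu Y}dY$. The integral of $w_t$ is exactly $B_J(k)$. Taylor expansion in $1/t$ writes $w_t$ as a finite combination of derivatives of $w$ plus a remainder that is $O(t^{-p})$ in $L^1$, for any $p$.

On the support of these derivatives, $|x|$ is proportional to $t$ and $x$ has the sign of $u-k$. By Eq.~\eqref{G}, $e^{-ikx}G$ there equals $H(k)$ for $u<k$ and $1$ for $u>k$, up to exponentially small terms. Since $G$ is bounded, Eq.~\eqref{BJ} gives Eq.~\eqref{plateau}. A point-spread function with transfer function $K$ multiplies $\tilde w(\nu)$ by $K(k+\nu/t)$. The same expansion shows that it multiplies the result by $K(k)$.

\section{Method to determine the transmission coefficient}\label{AppC}

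With $\lambda=(q+1/q)/2$ and $Y=(\Psi,W)^{\rm T}$, consider
\begin{align}
\partial_xY=\begin{pmatrix}2i\lambda&\psi\\ \psi^*&0\end{pmatrix}Y,\qquad
\partial_tY=\begin{pmatrix}i(1-2\lambda^2-n/2)&-\lambda\psi+\frac i2\partial_x\psi\\[2pt] -\lambda\psi^*-\frac i2\partial_x\psi^*&in/2\end{pmatrix}Y .
\label{Lax}
\end{align}
Up to a scalar factor in $Y$, this is the ZS pair~\cite{ZS}. Direct substitution shows that the two equations are compatible when $\psi$ solves the GPE, and that $\Psi$ then solves the differential equation in \eqref{probe}.

For $q\ge q_0$, let $Y_q=(\Psi_q,W_q)^{\rm T}$ be the solution of the $x$ equation that approaches $e^{iqx-iq^2t/2}(1,-i/q)^{\rm T}$ as $x\to+\infty$. Its defect in the $t$ equation solves the $x$ equation and tends to zero at $+\infty$, so it vanishes. At $t=0$, let $Y_1$ and $Y_2$ approach $e^{iqx}(\psi_{\rm L},-i/q)^{\rm T}$ and $e^{ix/q}(\psi_{\rm L}/q,-i)^{\rm T}$ as $x\to-\infty$. We define $T$ and $\varrho$ by
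\begin{align}
T(q)Y_q=Y_1+\varrho(q)Y_2 .
\end{align}
The constancy of $|\Psi|^2-|W|^2$ in $x$ gives $|T|^2+|\varrho|^2=1$.

Each of the three solutions obeys a Volterra equation on its half line, with a kernel proportional to $\psi-1$ or $\psi-\psi_{\rm L}$. The limiting matrices have eigenvalues $iq$ and $i/q$, and their eigenvectors are uniformly independent for $q\ge q_0$. After the plane-wave factor is removed, each $q$ derivative of the kernel costs at most one power of the distance. Iteration therefore gives the following bounds, uniformly for $q\ge q_0$. At $t=0$,
\begin{align}
T\Psi_q=\begin{cases}e^{iqx}a_0(q,x),&x\ge0,\\ e^{iqx}[\psi_{\rm L}+a_1(q,x)]+e^{ix/q}a_2(q,x),&x\le0,\end{cases}
\label{Jost}
\end{align}
where $T$, $a_0$, $a_2$, and all their $q$ derivatives are bounded, while $a_1$ and its $q$ derivatives decay faster than any power of $|x|$. At time $t$, for $x>x_{\rm d}$ and $\eta\le1$,
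\begin{align}
\bigl|\Psi_qe^{-iqx+iq^2t/2}-1\bigr|\le C\int_x^\infty|\psi(x',t)-1|\,dx' .
\label{tail}
\end{align}

Now define the exact solution $\phi^\sharp=\int T\hat f\,\Psi_q\,dq/2\pi$, where $\hat f(q)=e^{i(q-k)L}\hat f_0(q-k)$. We insert Eq.~\eqref{Jost} and integrate by parts in $q$. The $\psi_{\rm L}$ term gives $\psi_{\rm L}f$ on $x\le0$. The $a_0$ term is $O((L+x)^{-p})$, and the $a_1$ term is $O((1+|x|)^{-p}(1+|x+L|)^{-p})$. The same two bounds hold for $f\psi$ on $x\ge0$ and for $f(\psi-\psi_{\rm L})$ on $x\le0$.

In the $a_2$ term the phase $qL+x/q$ has derivative $L+|x|/q^2$, and its higher derivatives are bounded by multiples of this. The term is therefore $O((L+|x|/k^2)^{-p})$. Since $p$ is arbitrary,
\begin{align}
\|\phi-\phi^\sharp\|_{L^2}\le C_p\,kL^{-p}
\end{align}
at $t=0$, and at all times by conservation of the norm.

For $x>x_{\rm d}$, Eq.~\eqref{tail} and $|T|\le1$ show that $\phi^\sharp$ differs from the filtered free packet by at most $C\eta$ in $L^2$. Multiplication by $\psi^*$, which is bounded uniformly in time by energy conservation, adds at most $C\eta$. This proves Eq.~\eqref{packet}. For $N$ solitons, the explicit $\Psi_q$ of Appendix~\ref{AppB} satisfies Eq.~\eqref{Jost} with $T=H$ and $a_2=0$, and the same argument applies with exponentially small tails.

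It remains to check the two parameter choices in the main text. For $x<x_{\rm d}$, the phase of the filtered packet has a $q$ derivative of modulus at least $(k-\delta)t-L-x$. This is at least $k-3\delta+(x_{\rm d}-x)$ for the first choice and $L+(x_{\rm d}-x)$ for the second. Integration by parts shows that the weight of the packet outside the imaged region is $O(k^{-\infty})$ and $O(t^{-\infty})$, respectively. The same orders hold for $\eta$, by the rapid decay of $\psi(\cdot,3)-1$ in the first case and by $v_j<1$ in the second. Plancherel's theorem then gives the stated errors for $T\hat f$, and hence for $T$ wherever $|\hat f|$ is bounded below.

\end{document}
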